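\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ou}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}

\title{Almost Arc-Pancyclicity of Regular $3$-Partite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Volkmann conjectured in 2006 that each arc of a regular $3$-partite tournament of order $n$ lies on a cycle of length $m$, $m+1$ or $m+2$ whenever $3\le m\le n-2$.
We prove this conjecture for all sufficiently large $n$.
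For large $n$ we also prove the conjecture of Xu, Li, Guo, and Li that each arc lies on a cycle of length $3k$ or $3k+1$ whenever $1\le k<n/3$.
Both results rest on a dichotomy: either deleting a bounded number of vertices leaves a blow-up of the directed triangle, or every arc lies on cycles of all lengths from $15$ to $n-2$.
\end{abstract}

\section{Introduction}

A \emph{$c$-partite tournament} is obtained by orienting every edge of a complete $c$-partite graph.
It is \emph{regular} if all its indegrees and outdegrees are equal.
Throughout the paper, $T$ is a regular $3$-partite tournament.
Its partite sets have a common size $\alpha$, its order is $n=3\alpha$, and all its indegrees and outdegrees equal $\alpha$.

By a theorem of Alspach \cite{Alspach}, an arc of a regular tournament lies on cycles of all possible lengths.
Xia \cite{Xia} recently proved the same for lengths at least $4$ in regular $c$-partite tournaments with $c\ge93$.
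For $c=3$ there is a divisibility obstruction.
Call a $3$-partite tournament \emph{cyclic} if its partite sets can be numbered $V_0,V_1,V_2$ so that every arc goes from some $V_i$ to $V_{i+1}$, with indices modulo $3$.
All cycle lengths of such a digraph are multiples of $3$.
So one cannot ask for more than one out of any three consecutive lengths, and Volkmann conjectured that this much is always true.

\begin{conjecture}[\cite{Volkmann}]\label{conj:V}
Every arc of $T$ lies on a cycle of length $m$, $m+1$ or $m+2$ for each $m\in\{3,4,\ldots,n-2\}$.
\end{conjecture}

Xu, Li, Guo, and Li later proposed that two residues modulo $3$ suffice.

\begin{conjecture}[\cite{XLGL}]\label{conj:X}
Every arc of $T$ lies on a cycle of length $3k$ or $3k+1$ for each $k\in\{1,2,\ldots,\alpha-1\}$.
\end{conjecture}

Earlier work on these conjectures concerns short cycles.
Volkmann \cite{Volkmann} proved the case $m=3$, and the cases $m=4,5$ were settled in \cite{XLGL}.
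Guo, Cui, and Meng \cite{GCM} proved the case $k=2$, which gives $m=6$; see also \cite{GM}.
Xia \cite{Xia} showed that every arc of $T$ lies on cycles of at least $\alpha$ different lengths, but that theorem does not say which lengths occur.

Our main results prove both conjectures when $\alpha$ is large.

\begin{theorem}\label{thm:V}
There is an integer $\alpha_0$ such that, if $\alpha\ge\alpha_0$, then every arc of $T$ lies on a cycle of length $m$, $m+1$ or $m+2$ for each $m\in\{3,4,\ldots,n-2\}$.
\end{theorem}

\begin{theorem}\label{thm:X}
There is an integer $\alpha_0$ such that, if $\alpha\ge\alpha_0$, then every arc of $T$ lies on a cycle of length $3k$ or $3k+1$ for each $k\in\{1,2,\ldots,\alpha-1\}$.
\end{theorem}

The value of $\alpha_0$ given by the proofs is large, and the finitely many tournaments with $\alpha<\alpha_0$ are not covered.
Proposition~\ref{prop:sharp} shows that neither theorem remains true with fewer permitted lengths.

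The next theorem says that much more holds unless $T$ is very close to being cyclic.
It is a $3$-partite counterpart of Alspach's theorem.

\begin{theorem}\label{thm:dichotomy}
There is a constant $c$ such that every regular $3$-partite tournament $T$ satisfies at least one of the following statements.
\begin{enumerate}[(1)]
\item Every arc of $T$ lies on a cycle of each length from $15$ to $n-2$.
\item $T-W$ is cyclic for some set $W$ of at most $c$ vertices.
\end{enumerate}
\end{theorem}

All lengths not close to $n$ come from the following theorem, in which the arc is replaced by a short path.

\begin{theorem}\label{thm:path}
For each integer $s\ge2$ there is a constant $c$ with the following property.
If $Q$ is a path of $T$ with $2\le|V(Q)|\le s$, then $Q$ lies on a cycle of length $m$, $m+1$ or $m+2$ for each $m$ with $|V(Q)|+1\le m\le n-c$.
\end{theorem}

Our method adapts two ideas from \cite[Lemmas 3.2 and 4.2]{Xia}.
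The first is to close a prescribed path by a segment of a Hamiltonian cycle of the remaining digraph, found by a cyclic shift.
The second is to end the path at a vertex of extreme degree in a suitable set.
The shift needs two neighborhoods whose sizes add up to about $n$, whereas in $T$ they add up to only $2n/3$.
We therefore add a vertex of extreme degree at each end of the path and make its use optional.
The total then exceeds $n$, and the two optional vertices account for the three lengths in Conjecture~\ref{conj:V}.

A second difficulty is that deleting even one vertex from $T$ can destroy all cycle factors.
We handle it by splitting an auxiliary bipartite graph along sparse cuts.
Decompositions of this kind are a familiar tool for dense regular graphs; see \cite{KLOS}.
For Hamilton decompositions of regular $3$-partite tournaments, see \cite{DLPPS,Granet}.
For other recent work on cycles in regular multipartite tournaments, see \cite{CWWY}.

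\medskip

Theorem~\ref{thm:path} is proved in Section~\ref{sec:path}, and Theorem~\ref{thm:dichotomy} in Section~\ref{sec:dichotomy}.
In Section~\ref{sec:main} we deduce Theorems~\ref{thm:V} and~\ref{thm:X} and give the extremal examples.

\medskip
\noindent
\textbf{Notation.}
Paths and cycles of digraphs are directed, and ``disjoint'' means vertex-disjoint.
A \emph{cycle factor} is a spanning union of disjoint cycles.
On a cycle, $v^+$ is the successor and $v^-$ the predecessor of $v$.
The neighborhoods $N^+(v)$ and $N^-(v)$ are always taken in $T$, and $e(A,B)$ counts the arcs from $A$ to $B$.

The partite sets of $T$ are $V_0,V_1,V_2$.
An arc from $V_i$ to $V_{i+1}$ is \emph{forward}, and every other arc is \emph{backward}.
If $v\in V_i$ has $a$ out-neighbors in $V_{i+1}$, then it has $\alpha-a$ out-neighbors and $a$ in-neighbors in $V_{i-1}$.
Thus every vertex has as many incoming as outgoing forward arcs, and the same holds for backward arcs.

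Let $\mathcal B$ be the bipartite graph with vertices $v^1$ and $v^2$ for $v\in V(T)$, and with an edge $u^1v^2$ for each arc $uv$.
It is $\alpha$-regular, and its perfect matchings correspond to the cycle factors of $T$.
By K\H{o}nig's theorem, every arc of $T$ lies in a cycle factor.
The constants in $O(\cdot)$ depend only on the fixed parameter $s$, if there is one, and ``$\alpha$ is large'' means large in terms of these constants.

\section{Proof of Theorem \ref{thm:path}}\label{sec:path}

We use two known results.
The second is part of Yeo's theorem on minimal cycle factors, in the form stated in \cite[Theorem 2.2]{Xia}.

\begin{lemma}[{\cite[Lemma 2.3]{Xia}}]\label{lem:cut}
Let $A$ and $B$ be disjoint nonempty vertex sets of a multipartite tournament whose partite sets have size at most $\alpha$.
Then
\[
e(A,B)+e(B,A)\ge |A||B|\,\frac{|A|+|B|-\alpha}{|A|+|B|}.
\]
\end{lemma}

In $T$, equally many arcs leave and enter any set $X$.
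Writing $\overline X=V(T)\setminus X$, we obtain
\begin{equation}\label{eq:cut}
e(X,\overline X)=e(\overline X,X)\ge |X||\overline X|/3.
\end{equation}

\begin{theorem}[\cite{BWY,Yeo97}]\label{thm:yeo}
The cycles of a cycle factor with the fewest cycles in a multipartite tournament can be numbered $C_1,\ldots,C_t$ so that the following holds.
For all $i<j$ there is a partite set $P_{ij}$ such that, whenever $vu$ is an arc from $C_j$ to $C_i$, we have $u^-,v^+\in P_{ij}$, $u\to v^+$, and $u^-\to v$.
\end{theorem}

The counting in the next proof follows \cite{Xia,Yeo99}.

\begin{lemma}\label{lem:ham}
Let $Z\subseteq V(T)$ with $7|Z|<2\alpha$.
If $T-Z$ has a cycle factor, then it has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Take $C_1,\ldots,C_t$ as in Theorem~\ref{thm:yeo}, and suppose that $t\ge2$.
Let $A=V(C_1)$, $B=V(T)\setminus(A\cup Z)$, and $N=n-|Z|$.

To each arc $vu$ from $B$ to $A$ assign the arcs $uv^+$ and $u^-v$.
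Both assignments are injective.
Their images are disjoint, since otherwise $vu$ and $v^+u^+$ would both be arcs from some $C_j$ to $C_1$, and the adjacent vertices $v^+$ and $v^{++}$ would both lie in $P_{1j}$.
Hence $e(A,B)\ge2e(B,A)$.
By Lemma~\ref{lem:cut},
\[
e(A,B)-e(B,A)\ge\frac{|A||B|(N-\alpha)}{3N}\ge\frac{N-\alpha}{6}\min\{|A|,|B|\}.
\]
By regularity, the left side equals both $e(Z,A)-e(A,Z)$ and $e(B,Z)-e(Z,B)$.
So it is at most $|Z|\min\{|A|,|B|\}$.
This gives $6|Z|\ge 2\alpha-|Z|$, a contradiction.
\end{proof}

An arc $ab$ is \emph{out-spread} if $|N^+(a)\cap N^+(b)|\le\alpha/3$, and \emph{in-spread} if $|N^-(a)\cap N^-(b)|\le\alpha/3$.

\begin{lemma}\label{lem:spread}
Let $v\in V(T)$, and let $S$ be a set of at least $0.95\alpha$ vertices.
If $S\subseteq N^+(v)$, then $vz$ is out-spread for some $z\in S$.
If $S\subseteq N^-(v)$, then $uv$ is in-spread for some $u\in S$.
\end{lemma}

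\begin{proof}
Let $S\subseteq N^+(v)$.
Since $S$ meets at most two partite sets, it spans at most $|S|^2/4$ arcs.
So some $z\in S$ has at most $\alpha/4$ out-neighbors in $S$, and hence at most $\alpha/4+\alpha/20<\alpha/3$ in $N^+(v)$.
The second statement follows by reversing all arcs.
\end{proof}

The following lemma is the cyclic shift with two optional vertices.

\begin{lemma}\label{lem:shift}
Let $P=p_1p_2\cdots p_t$ be a path with $t\ge4$ such that $p_1p_2$ is in-spread and $p_{t-1}p_t$ is out-spread.
Let $Z\supseteq V(P)$ with $|Z|<\alpha/3$, and suppose that $T-Z$ has a Hamiltonian cycle.
Then $p_2\cdots p_{t-1}$ lies on a cycle of length $m$, $m+1$ or $m+2$ for each $m$ with $t-1\le m\le n-|Z|+t-2$.
\end{lemma}

\begin{proof}
Let $h_0h_1\cdots h_{N-1}h_0$ be a Hamiltonian cycle of $T-Z$, with indices modulo $N=n-|Z|$.
Put
\[
S=\{i:h_i\in N^+(p_{t-1})\cup N^+(p_t)\}
\quad\text{and}\quad
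A=\{i:h_i\in N^-(p_1)\cup N^-(p_2)\}.
\]
Each set has at least $5\alpha/3-|Z|$ elements, so $|S|+|A|>N$.
Let $q=m-t+2$, so that $1\le q\le N$.
The sets $S+(q-1)$ and $A$ intersect, and thus there is an $i\in S$ with $i+q-1\in A$.

Follow $p_2\cdots p_{t-1}$ and go to $h_i$, either directly or through $p_t$.
Then follow $h_i\cdots h_{i+q-1}$ and return to $p_2$, either directly or through $p_1$.
The cycle obtained consists of $t-2+q=m$ vertices and at most two more.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $D$ be a subdigraph of $T$ containing all but at most $\alpha^2/100$ arcs of $T$.
If $S,A\subseteq V(D)$ and $|S|,|A|\ge0.9\alpha$, then $D$ has a path from $S$ to $A$ with at most three vertices.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of vertices at distance at most $j$ from $S$ in $D$.
If $X_j$ misses $A$, then $0.9\alpha\le|X_j|\le2.1\alpha$.
By \eqref{eq:cut}, at least $0.62\alpha^2$ arcs of $D$ then leave $X_j$, and so $|X_{j+1}|\ge|X_j|+0.62\alpha$.
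If $X_2$ missed $A$, we would get $2.14\alpha\le|X_2|\le2.1\alpha$, which is absurd.
\end{proof}

We now come to the lemma that provides cycle factors.
Given a partition of $V(\mathcal B)$ into \emph{pieces}, call an arc $uv$ \emph{inner} if $u^1$ and $v^2$ lie in the same piece.
Call a set $U\subseteq V(T)$ \emph{balanced} if each piece contains as many vertices $u^1$ as vertices $u^2$ with $u\in U$.

\begin{lemma}\label{lem:pieces}
Fix $s\ge1$ and let $\alpha$ be large.
Let $E_0$ be a set of at most $s$ arcs of a cycle factor $F$ of $T$.
Then there are a partition of $V(\mathcal B)$ into pieces and a family $\mathcal C$ of disjoint cycles containing all arcs of $E_0$ such that the vertex set $W$ of $\mathcal C$ has size $O(1)$ and the following statements hold.
\begin{enumerate}[(a)]
\item Only $O(\alpha)$ arcs are not inner. Each vertex outside $W$ has at most $\alpha/100$ outgoing and at most $\alpha/100$ incoming arcs that are not inner.
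\item Each piece contains at least $\alpha/5$ vertices of each side of $\mathcal B$.
\item If $U\subseteq V(T)\setminus W$ is balanced and $|U|\le100$, then $T-W-U$ has a cycle factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a single piece and with $K=s$.
As long as some piece can be divided into two sets of size at least $\alpha/2$ with at most $10^5K\alpha$ edges between them, divide it and replace $K$ by $(10^5+1)K$.
Since $\mathcal B$ has $6\alpha$ vertices, the process stops with at most $12$ pieces.
At that point $s\le K=O(1)$, and at most $K\alpha$ edges join different pieces.

For a piece $\Pi$, let $\delta(\Pi)$ be the number of its vertices $v^1$ minus the number of its vertices $v^2$.
As $\mathcal B$ is $\alpha$-regular, at least $\alpha|\delta(\Pi)|$ edges leave $\Pi$.
Hence $\sum_\Pi|\delta(\Pi)|\le2K$, and (b) follows.
Call a vertex of $\mathcal B$ \emph{heavy} if more than $\alpha/100$ of its neighbors lie in other pieces.
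There are at most $200K$ heavy vertices.
We regard sets of arcs also as sets of edges of $\mathcal B$.

\begin{claim}\label{cl:E}
There is a set $E$ of at most $3000K$ arcs of $F$ that contains $E_0$, covers all heavy vertices, and leaves equally many uncovered vertices on the two sides of each piece.
\end{claim}

\begin{proof}
Call an arc of $F$ \emph{required} if it belongs to $E_0$ or covers a heavy vertex.
At most $201K$ arcs are required.
Form a directed multigraph $\Gamma$ on the pieces by drawing, for each arc $uv$ of $F$ that is not inner, an arc from the piece of $u^1$ to the piece of $v^2$.
The outdegree minus the indegree of $\Pi$ in $\Gamma$ is $\delta(\Pi)$.
So $\Gamma$ decomposes into cycles and at most $K$ paths, each with at most $12$ arcs.

Let $E$ consist of the required arcs, the arcs on these paths, and the arcs on those of the cycles that contain a required arc.
Then $|E|\le201K+12K+12\cdot201K\le3000K$.
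The uncovered vertices are matched by the remaining arcs of $F$.
Those that are not inner form a union of cycles of $\Gamma$, which gives the last assertion.
\end{proof}

The arcs of $E$ form disjoint paths and cycles in $T$.
If one of the paths runs from $b$ to $a$, then $a^1$ and $b^2$ are uncovered and therefore not heavy.
By Lemma~\ref{lem:connect}, we can close this path to a cycle using inner arcs and at most three new vertices.
Do this for each path in turn, avoiding the ends of the arcs of $E$ and all vertices added earlier.
Let $\mathcal C$ be the resulting family of cycles.
Then $|W|\le5|E|\le15000K$, and (a) holds.
Since we added only inner arcs, $V(T)\setminus W$ is balanced by Claim~\ref{cl:E}.

It remains to prove (c).
Delete $v^1$ and $v^2$ from $\mathcal B$ for all $v\in W\cup U$.
This removes $d\le31000K$ vertices.
Let $\Pi'$ be what remains of a piece $\Pi$.
Its two sides have equal size, and each of its vertices has at least $0.99\alpha-d\ge\alpha/2$ neighbors in $\Pi'$.

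Suppose that $\Pi'$ has no perfect matching.
By Hall's theorem, some set $X$ on its first side has a neighborhood $Y$ in $\Pi'$ with $|Y|<|X|$.
At most $(K+d)\alpha$ edges of $\mathcal B$ at $X$ do not end in $Y$.
Since $\mathcal B$ is regular and $|Y|<|X|$, fewer than $(K+d)\alpha$ edges at $Y$ do not end in $X$.
Thus fewer than $10^5K\alpha$ edges leave $X\cup Y$.

On the other hand, $|Y|\ge\alpha/2$.
Also, some vertex on the second side of $\Pi'$ is not in $Y$, and it has at least $\alpha/2$ neighbors in $\Pi'\setminus X$.
So $\Pi$ could have been divided into $X\cup Y$ and the rest, a contradiction.
Therefore each $\Pi'$ has a perfect matching, and together these matchings give a cycle factor of $T-W-U$.
\end{proof}

\begin{corollary}\label{cor:ham}
Fix $s\ge1$ and let $\alpha$ be large.
Every set $Z_0$ of at most $s$ vertices is contained in a set $Z$ of size $O(1)$ such that $T-Z$ has a Hamiltonian cycle.
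\end{corollary}

\begin{proof}
Take any cycle factor $F$ of $T$, and apply Lemma~\ref{lem:pieces} to the arcs of $F$ whose tails lie in $Z_0$.
By (c) with $U=\varnothing$ and Lemma~\ref{lem:ham}, we can take $Z=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
We may assume that $\alpha$ is large, since otherwise the statement is empty for a suitable $c$.
By Lemma~\ref{lem:spread}, $Q$ extends to a path $P=uQz$ whose first arc is in-spread and whose last arc is out-spread.
Corollary~\ref{cor:ham} gives a set $Z\supseteq V(P)$ of size $O(1)$ such that $T-Z$ has a Hamiltonian cycle.
Now apply Lemma~\ref{lem:shift} with $t=|V(Q)|+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

We prove the following stronger statement, which also supplies the longest cycles needed in Section~\ref{sec:main}.

\begin{lemma}\label{lem:main}
There is a constant $c$ such that, if $\alpha$ is large, then every arc $xy$ of $T$ satisfies at least one of the following statements.
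\begin{enumerate}[(1)]
\item The arc $xy$ lies on a cycle of each length from $15$ to $n-2$.
\item There is a set $W'\supseteq\{x,y\}$ of at most $c$ vertices such that $T-W'$ is cyclic. Moreover, $xy$ lies on a cycle of length at least $n-2$, and on a cycle of length $n$, $n-2$ or $n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pieces} with $E_0=\{xy\}$, and let $C$ be the cycle of $\mathcal C$ through $xy$.
Let $D$ be the digraph on $V(T)\setminus W$ formed by the inner arcs.
Only $O(\alpha)$ arcs of $T$ are missing from $D$.
By (a) and Lemma~\ref{lem:connect}, we have the following property.
\begin{itemize}
\item[$(*)$] Any vertex of $D$ is joined to any other by a path of $D$ with at most three internal vertices. The path can be chosen to avoid $O(1)$ further prescribed vertices.
\end{itemize}

\begin{claim}\label{cl:ends}
For every piece $\Pi$, the digraph $D$ has an out-spread arc $z'z$ with $z^1\in\Pi$ and an in-spread arc $uu'$ with $u^2\in\Pi$.
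Each can be chosen to avoid $O(1)$ prescribed vertices.
\end{claim}

\begin{proof}
We find $z'z$; the other arc is found symmetrically.
If $\Pi$ is the only piece, then every arc is inner and Lemma~\ref{lem:spread} applies.
Otherwise let $X=\{v:v^1\in\Pi\}$.
By (b), both $X$ and $\overline X$ have at least $\alpha/5$ vertices.
By \eqref{eq:cut}, at least $\alpha^2/15$ arcs go from $\overline X$ to $X$.
Hence one of them, say $z'z$, lies in $D$ and avoids the prescribed vertices.
Since $(z')^1$ and $z^1$ lie in different pieces, each common out-neighbor of $z'$ and $z$ receives an arc from one of them that is not inner.
By (a), there are at most $\alpha/50$ common out-neighbors.
\end{proof}

A \emph{detour} is a path $v_1v_2v_3$ of $D$ such that $v_1\to v_3$ in $T$.
A cycle containing a detour can be shortened by one vertex.

\begin{claim}\label{cl:two}
If there are two disjoint detours, then statement (1) holds.
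\end{claim}

\begin{proof}
By Lemma~\ref{lem:connect}, there is a path with at most $14$ vertices that starts with $xy$ and contains both detours.
By Theorem~\ref{thm:path}, it lies on a cycle of length $m$, $m+1$ or $m+2$ whenever $15\le m\le n-O(1)$.
Shortening none, one or both of the detours gives a cycle of length $m$ through $xy$.

For the remaining lengths, delete an arc $ab\ne xy$ from $C$, and let $Q$ be the resulting path from $b$ to $a$.
Choose distinct vertices $g\in N^+(a)$ and $f\in N^-(b)$ in $D$, outside the detours.
By Claim~\ref{cl:ends}, choose an out-spread arc $z'z$ of $D$ with $z^1$ in the piece of $g^2$, and an in-spread arc $uu'$ of $D$ with $u^2$ in the piece of $f^1$.
We choose these arcs disjoint from each other, from the detours, and from $\{f,g\}$.

By $(*)$, $D$ has disjoint paths $R_1$ and $R_2$, with at most $24$ vertices in total, of the following form.
The path $R_1$ starts with $uu'$ and ends at $f$.
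The path $R_2$ starts at $g$, contains both detours, and ends with $z'z$.

The inner arcs of $R_1$ pair up all vertices $v^1,v^2$ with $v\in V(R_1)$ except $u^2$ and $f^1$, and these two lie in the same piece.
So $V(R_1)$ is balanced, and likewise $V(R_2)$ is balanced.
Let $P=R_1QR_2$.
By (c), $T-W-V(R_1)-V(R_2)$ has a cycle factor.
Adding the cycles of $\mathcal C$ other than $C$ gives a cycle factor of $T-V(P)$.
By Lemma~\ref{lem:ham}, $T-V(P)$ has a Hamiltonian cycle.

Apply Lemma~\ref{lem:shift} with $Z=V(P)$.
Whenever $|V(P)|-1\le m\le n-2$, it gives a cycle of length $m$, $m+1$ or $m+2$ containing $xy$ and both detours.
As before, this yields a cycle of length $m$ through $xy$.
Since $|V(P)|=O(1)$, the two ranges cover all lengths from $15$ to $n-2$.
\end{proof}

From now on, assume that there are no two disjoint detours.
Let $W'$ consist of $W$ and the vertices of one detour, if there is any.
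Then $D'=D-W'$ contains no detour.

Call $v\in V_i$ a \emph{forward vertex} if at least half of its outgoing arcs are forward, and put $\ou(v)=i+1$ and $\inn(v)=i-1$.
Otherwise call $v$ a \emph{backward vertex}, and put $\ou(v)=i-1$ and $\inn(v)=i+1$.
In both cases $v$ has at least $\alpha/2$ out-neighbors in $V_{\ou(v)}$ and equally many in-neighbors in $V_{\inn(v)}$.
Also $\ou(v)\not\equiv\inn(v)\pmod 3$.

\begin{claim}\label{cl:cyclic}
$T-W'$ is cyclic.
\end{claim}

\begin{proof}
Each vertex of $D'$ retains in $D'$ all but at most $\alpha/50$ of its outgoing arcs, and likewise of its incoming arcs.
Suppose that $v\in V(D')$ has at least $\alpha/10$ out-neighbors in each of two partite sets.
Then its out-neighbors in $D'$ span at least $(2\alpha/25)^2$ arcs of $T$.
One of these arcs is inner, and it forms a detour with $v$, a contradiction.
Hence, in $D'$, every vertex $v$ has more than $\alpha/2$ out-neighbors in $V_{\ou(v)}$ and more than $\alpha/2$ in-neighbors in $V_{\inn(v)}$.

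Suppose that $D'$ has both forward and backward vertices.
By $(*)$, it has an arc from a forward vertex $a\in V_i$ to a backward vertex $b$.
If $b\in V_{i-1}$, then $\ou(a)\equiv\ou(b)$, so $a$ and $b$ have a common out-neighbor $w$ in $D'$, and $abw$ is a detour.
If $b\in V_{i+1}$, then $\inn(a)\equiv\inn(b)$, so they have a common in-neighbor $w$ in $D'$, and $wab$ is a detour.
Both are impossible.
After renumbering the partite sets, we may therefore assume that all vertices of $D'$ are forward.

If $ab$ is a backward arc of $T-W'$, then $\ou(a)\equiv\inn(b)$.
So $D'$ contains a path $awb$, which is a detour.
Thus every arc of $T-W'$ is forward.
\end{proof}

We keep the numbering in which all arcs of $T-W'$ are forward.

\begin{claim}\label{cl:insert}
Let $Q$ be a subpath of $C$ from $b$ to $a$, and let $\lambda\in\{0,1,2\}$ satisfy $\lambda\equiv\ou(a)-\inn(b)-1\pmod3$.
Then $Q$ lies on a cycle of length $n-|V(C)|+|V(Q)|-\lambda$.
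\end{claim}

\begin{proof}
By (c) and Lemma~\ref{lem:ham}, $T-V(C)$ has a Hamiltonian cycle $H$.
Call a vertex $v$ of $H$ \emph{free} if $v^-,v,v^+\notin W'$.
All but $O(1)$ vertices are free, so $H$ has six consecutive free vertices.
Among them there is a vertex $h\in V_{\inn(b)}$ such that the vertex $h'$ lying $\lambda+1$ steps after $h$ is also free.
Note that $h'\in V_{\ou(a)}$.

By Claim~\ref{cl:cyclic}, any permutation of the free vertices that preserves the partite sets turns $H$ into another Hamiltonian cycle of $T-V(C)$.
There are many free in-neighbors of $b$ in $V_{\inn(b)}$ and many free out-neighbors of $a$ in $V_{\ou(a)}$.
So we may assume that $h\to b$ and $a\to h'$.
Now replace the $\lambda$ vertices between $h$ and $h'$ by $Q$.
\end{proof}

Choose $v\in V(C)\setminus\{x,y\}$, and let $v^-$ and $v^+$ be its neighbors on $C$.
Let $Q_1$, $Q_2$ and $Q_3$ be obtained from $C$ by deleting the arc $v^-v$, the arc $vv^+$, and the vertex $v$, respectively.
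All three paths contain $xy$.
The corresponding numbers in Claim~\ref{cl:insert} satisfy
\[
\lambda_1\equiv\ou(v^-)-\inn(v)-1,\qquad
\lambda_2\equiv\ou(v)-\inn(v^+)-1,\qquad
\lambda_3\equiv\ou(v^-)-\inn(v^+)-1.
\]
Thus $xy$ lies on cycles of lengths $n-\lambda_1$, $n-\lambda_2$ and $n-1-\lambda_3$.
The first of these is at least $n-2$.
If $\lambda_1\ne1$ or $\lambda_2\ne1$, then one of the first two is $n$ or $n-2$.
If $\lambda_1=\lambda_2=1$, then
\[
\lambda_3\equiv\lambda_1+\lambda_2+1+\inn(v)-\ou(v)\equiv\inn(v)-\ou(v)\not\equiv0\pmod3,
\]
so the third is $n-2$ or $n-3$.
This proves statement (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By increasing $c$, we may assume that $\alpha$ is large.
If some arc fails statement (1) of Lemma~\ref{lem:main}, then statement (2) of that lemma provides the required set.
\end{proof}

\section{Proof of Theorems \ref{thm:V} and \ref{thm:X}}\label{sec:main}

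Throughout this section, $c$ is the constant from Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:three}
Suppose that $x,y\in W'$, $|W'|\le c$, and $T-W'$ is cyclic.
If the arc $xy$ lies on a cycle of length $\ell$, then it lies on a cycle of each length $\ell'\equiv\ell\pmod3$ with $5c\le\ell'\le\ell$.
\end{lemma}

\begin{proof}
A cycle through $xy$ of length greater than $5c$ has five consecutive vertices $v_1,\ldots,v_5$ outside $W'$.
Since $T-W'$ is cyclic, $v_1\to v_5$.
This arc shortens the cycle by three and keeps $xy$.
Repeat this step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $xy$ be an arc.
Theorem~\ref{thm:path} with $Q=xy$ covers all $m$ with $3\le m\le n-O(1)$.
As $\alpha$ is large, we may thus assume that $m\ge\max\{15,5c\}$.
If statement (1) of Lemma~\ref{lem:main} holds, we are done.
Otherwise $xy$ lies on a cycle of length $\ell\ge n-2\ge m$.
One of $m,m+1,m+2$ is congruent to $\ell$ modulo $3$ and is at most $\ell$, so Lemma~\ref{lem:three} completes the proof.
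\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Let $xy$ be an arc.
First let $3k\ge\max\{15,5c\}$, and note that $3k\le n-3$.
If statement (1) of Lemma~\ref{lem:main} holds, then $xy$ lies on a cycle of length $3k$.
Otherwise it lies on a cycle of length $n$, $n-3$ or $n-2$.
Lemma~\ref{lem:three} then gives the length $3k$ in the first two cases and $3k+1$ in the third.

It remains to treat $k=O(1)$.
Number the partite sets so that $x\in V_0$ and $y\in V_1$.
Since $x\to y$, we have $N^+(y)\ne V_0$ and $N^-(x)\ne V_1$.

\medskip
\noindent
{\bf Case One: $k=1$.}
This case is known (see \cite[Lemma 3.3]{Xia}), and we include the short argument.
Suppose that $xy$ lies on no triangle.
Since $N^-(x)$ meets $V_2$, we have $N^+(y)\ne V_2$, so $y$ has an out-neighbor $w\in V_0$.
The vertex $w$ is adjacent to all $\alpha$ vertices of $N^-(x)$, and it already has the in-neighbor $y\notin N^-(x)$.
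Hence $w$ dominates a vertex of $N^-(x)$, which gives a $4$-cycle through $xy$.

\medskip
\noindent
{\bf Case Two: $k\ge2$, and $N^+(y)$ or $N^-(x)$ meets two partite sets.}
Reversing all arcs if necessary, assume that $N^+(y)$ does.
Then $N^+(y)$ contains an arc $ab$.
By Theorem~\ref{thm:path}, the path $xyab$ lies on a cycle of length $3k$, $3k+1$ or $3k+2$.
In the last case, use the arc $yb$ to omit $a$.

\medskip
\noindent
{\bf Case Three: $k\ge2$ and $N^+(y)=N^-(x)=V_2$.}
By Corollary~\ref{cor:ham}, there is a set $Z\supseteq\{x,y\}$ of size $O(1)$ such that $T-Z$ has a Hamiltonian cycle $h_0h_1\cdots h_{N-1}h_0$.
Take indices modulo $N$, and let $B=\{i:h_i\in V_2\}$ and $d=3k-3$.
If $B$ meets $B+d$ or $B+d+1$, then a segment of this cycle closes $xy$ to a cycle of length $3k$ or $3k+1$.
So suppose that it meets neither.

Since $V_2$ is independent, $B$ has no two consecutive elements.
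Hence $B$, $B+d$ and $B+d+1$ are pairwise disjoint.
Call an index \emph{covered} if it lies in one of these sets.
As $|B|\ge\alpha-|Z|$, only $O(1)$ indices are not covered.
We can therefore choose $i\in B$ such that all indices from $i-d$ to $i+d$ are covered.

We show that $j\in B$ implies $j+3\in B$ whenever $i\le j\le i+d-3$.
The index $j+1$ is not in $B$.
It is not in $B+d+1$ either, because $j\notin B+d$.
So $j+1\in B+d$ and $j+2\in B+d+1$.
If $j+3\notin B$, then in the same way $j+3\in B+d$.
Thus both $b=j+1-d$ and $b+2$ lie in $B$.
But then the covered index $b+1$ lies in none of the three sets: $b+1\in B+d$ would give $b+2\in B+d+1$, and $b+1\in B+d+1$ would give $b\in B+d$.
This contradiction shows that $j+3\in B$.

Since $3$ divides $d$, it follows that $i+d\in B$.
So $B$ meets $B+d$, a final contradiction.
\end{proof}

We close by showing that the sets of lengths in Theorems~\ref{thm:V} and~\ref{thm:X} cannot be reduced.
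The second example below is the one used by Granet \cite{Granet} for Hamilton decompositions.
It also shows that $c$ cannot be $0$ in Theorem~\ref{thm:dichotomy}.

\begin{proposition}\label{prop:sharp}
Let $\alpha\ge2$.
\begin{enumerate}[(1)]
\item There is a regular $3$-partite tournament of order $3\alpha$ in which every cycle has length divisible by $3$.
\item There is a regular $3$-partite tournament of order $3\alpha$ that is not cyclic and has an arc lying on no cycle of length $3k$ with $k\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
A cycle of length $\ell$ with $j$ backward arcs satisfies $(\ell-j)-j\equiv0\pmod3$.
So $3$ divides $\ell$ if and only if it divides $j$.
For (1), orient all edges forward.

For (2), reverse the three arcs of one triangle in this tournament.
The result is regular and is not cyclic.
A cycle through a reversed arc is either the reversed triangle itself or has $j\in\{1,2\}$.
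Hence its length is $3$ or is not divisible by $3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alspach}
B.~Alspach, Cycles of each length in regular tournaments, \emph{Canad. Math. Bull.} 10 (1967), 283--286.

\bibitem{BWY}
J.~Bang-Jensen, Y.~Wang, and A.~Yeo, Generalized paths and cycles in semicomplete multipartite digraphs, arXiv:2403.07597.

\bibitem{CWWY}
Y.~Chang, Z.~Wang, S.~Wei, and J.~Yan, Cycles in regular multipartite tournaments, arXiv:2611.06468.

\bibitem{DLPPS}
F.~Di Braccio, J.~Lada, V.~Patel, Y.~Pehova, and J.~Skokan, Hamilton decompositions of regular tripartite tournaments, arXiv:2507.12460.

\bibitem{Granet}
B.~Granet, Hamilton decompositions of regular bipartite tournaments, arXiv:2209.02988.

\bibitem{GCM}
Guo, Cui, and Meng (2016), as cited in \cite{Xia}.

\bibitem{GM}
Guo and Meng (2019), as cited in \cite{Xia}.

\bibitem{KLOS}
D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden, The robust component structure of dense regular graphs and applications, \emph{Proc. Lond. Math. Soc.} 110 (2015), 19--56.

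\bibitem{Volkmann}
L.~Volkmann, On cycles in regular 3-partite tournaments, \emph{Discrete Math.} 306 (2006), 1198--1206.

\bibitem{Xia}
W.~Xia, 4-arc-pancyclicity of regular multipartite tournaments, arXiv:2609.12372.

\bibitem{XLGL}
G.~Xu, S.~Li, Q.~Guo, and H.~Li, Notes on cycles through a vertex or an arc in regular 3-partite tournaments, \emph{Appl. Math. Lett.} 25 (2012), 662--664.

\bibitem{Yeo97}
A.~Yeo, One-diregular subgraphs in semicomplete multipartite digraphs, \emph{J. Graph Theory} 24 (1997), 175--185.

\bibitem{Yeo99}
A.~Yeo, How close to regular must a semicomplete multipartite digraph be to secure Hamiltonicity?, \emph{Graphs Combin.} 15 (1999), 481--493.

\end{thebibliography}

\end{document}
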